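\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\title{The scaling limits of the planar Potts model at critical wetting.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov renewal processes on the half-line which look like a symmetric random walk far from the origin. We prove that at threshold they behave like a Bessel process of dimension one or three. We apply this to the interface of the two-dimensional Potts model along an attractive wall, for every number of colors and every temperature below the critical one. The wetting transition is of second order, and at the transition the interface converges to the reflected Brownian bridge. We also identify the limit on both sides of the transition and in the whole critical window.
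\end{abstract}

\section{Introduction and main results.}

\subsection{The Markov renewal setup.}

Random walk models of wetting were invented as simplified pictures of the interface of a planar spin system lying along a wall. The aim of this paper is to prove their critical behavior for the spin system itself. As in Sohier's study \cite{So13} of the strip wetting model, the tool is Markov renewal theory, and we begin with the abstract results. The modulating chain will be the height of the interface at its regeneration points. Its state space $\Z_+=\{0,1,\dots\}$ is not compact, and its kernel is not normalized.

Let $K(x,y;n)\ge0$ be the weight of a step of duration $n\ge1$ from $x\in\Z_+$ to $y\in\Z_+$. We define the matrices
\[
K_z(x,y):=\sum_{n\ge1}K(x,y;n)z^n,\qquad G_z:=\sum_{j\ge0}K_z^j,
\]
and we write $G(x,y;n)$ for the coefficient of $z^n$ in $G_z(x,y)$. The subscript $z$ denotes a generating function in $n$ for other kernels too.

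\begin{assum}\label{as}
There are a probability $k(u;n)$ on $\Z\times\{1,2,\dots\}$ and constants $\delta,C>0$ with the following properties.
\begin{enumerate}
\item[(A1)] For all arguments, $k(u;n)=k(-u;n)$, $k(u;1)>0$ and $K(x,y;1)>0$.
\item[(A2)] One has $\sum_{u,n}k(u;n)e^{\delta(|u|+n)}\le C$ and, for every $x\ge0$,
\[
\sum_{y\ge0,\,n\ge1}|K(x,y;n)-k(y-x;n)|\,e^{\delta(|y-x|+n)}\le Ce^{-\delta x}.
\]
\item[(A3)] For every $z\in(0,1)$, $\sup_x\sum_yG_z(x,y)<\infty$.
\end{enumerate}
\end{assum}

Condition (A3) says that the kernel is not supercritical. No reversibility or monotonicity is required, and nothing is assumed about return times. We set
\[
v:=\sum_{u,n} u^2k(u;n),\qquad \nu:=\sum_{u,n} n\,k(u;n),\qquad \sigma^2:=v/\nu,
\]
and we put $d:=1$ if $G_1(0,0)=\infty$ and $d:=3$ otherwise.

A \emph{boundary weight} is a nonnegative function $\rho(x;n)$ on $\Z_+^2$, not identically zero, which is bounded by $Ce^{-c(x+n)}$ for some $c,C>0$. The associated renewal mass function is
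\[
U(x;n):=\sum_{y\ge0}\sum_{n'\le n}G(x,y;n-n')\rho(y;n').
\]

\begin{theorem}\label{thU}
Under Assumption \ref{as} there are a function $h>0$ with $K_1h=h$ and constants $\alpha,c>0$, $\alpha'\in\mathbb R$ such that
\[
h(x)=\alpha+O(e^{-cx})\ \text{ if }d=1,\qquad h(x)=\alpha x+\alpha'+O(e^{-cx})\ \text{ if }d=3,
\]
and such that the following holds. For every $\gep>0$ there is $\eta>0$ for which, uniformly in $x\ge0$ and $n\ge1$,
\begin{equation}\label{LLT}
U(x;n)=\frac{h(x)}{n^{d/2}}\Big(e^{-x^2/(2\sigma^2n)}+O(n^{-1/2})\Big)+O(e^{\gep x-\eta n}).
\end{equation}
\end{theorem}

In particular $U(0;n)$ cannot tend to a positive constant. This is what will exclude a first order transition.

Let $(T_j,X_j)_{j\ge0}$ be the Markov renewal process which jumps from $(t,x)$ to $(t+n,y)$ with probability $K(x,y;n)h(y)/h(x)$, started from any fixed law. Put $j(t):=\min\{j:T_j\ge t\}$ and $\cN(t):=\#\{j\le j(t):X_j=0\}$.

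\begin{theorem}\label{thX}
Under Assumption \ref{as}, the process $u\mapsto X_{j(Nu)}/(\sigma\sqrt N)$ converges in law, locally uniformly, to the Bessel process $\cB$ of dimension $d$ started from $0$. If $d=1$, then $\cN(Nu)/\sqrt N$ converges jointly to a positive multiple of the local time $\ell_u$, normalized so that $\cB-\ell$ is a Brownian motion.
\end{theorem}

\subsection{Application to the planar Potts model.}

\subsubsection{Definition of the model.}

Fix a real $q\ge1$, a weight $w\in(0,\sqrt q)$ and an integer $a\ge0$. Let $\bbH$ be the nearest neighbor graph on $\Z\times\Z_+$. The \emph{strip} is the set of edges with both endpoints at height at most $a$. For $s\in\mathbb R$, we give weight $w_e=e^s$ to the edges of the strip and $w_e=w$ to the others.

The random-cluster measure $\phi_s$ on $\bbH$ is the limit, along increasing boxes, of the probability measures proportional to $q^{\#\text{clusters}}\prod_{e\text{ open}}w_e$. We write $\phi_\infty$ for the analogous measure on $\Z^2$ with all weights equal to $w$. The condition $w<\sqrt q$ means exactly that $\phi_\infty$ is subcritical \cite{BD}, and then
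\[
\xi:=-\lim_{N\to\infty}\frac1N\log\phi_\infty\big(0\lr(N,0)\big)\in(0,\infty).
\]
Let $\Gamma$ be the open cluster of the origin. We denote by $\bP_{N,s}$ its law under $\phi_s$ conditioned on $(N,0)\in\Gamma$.

For integer $q\ge2$ this describes a Potts interface. Put spins with $q$ colors on the faces of $\bbH$ and on one row of faces below the wall. Two spins separated by an edge $e$ of $\bbH$ gain a factor $e^{\beta_e}$ when they agree. We take $\beta_e=J>0$ in the strip, and $\beta_e=\beta>\beta_c=\log(1+\sqrt q)$ elsewhere. The $N$ spins below the segment from $(0,0)$ to $(N,0)$ are fixed to color $2$. The other spins below the wall, and those outside a box which we send to infinity, are fixed to color $1$. The \emph{interface} is the connected component of the origin in the set of edges separating different colors.

The Edwards--Sokal coupling and planar duality (see \cite{Gr} and \cite[Section 1.3]{IOVW}) realize the interface as a subset of a cluster $\Gamma$ of law $\bP_{N,s}$, where $w_e=q/(e^{\beta_e}-1)$. Thus $w<\sqrt q$ is the condition $\beta>\beta_c$, and large $s$ means weak coupling $J$. The interface contains a path from $(0,0)$ to $(N,0)$, since these are the only vertices of odd degree in the boundary of color $2$. It therefore meets every column from $0$ to $N$ and contains every edge of $\Gamma$ pivotal for this connection.

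\subsubsection{The free energy.}

We define the partition function and the free energy by
\[
Z_N(s):=e^{\xi N}\phi_s\big(0\lr(N,0)\big),\qquad F(s):=\lim_{N\to\infty}\frac1N\log Z_N(s).
\]
The limit exists and $Z_N\le e^{FN}$, because $Z_N$ is supermultiplicative by the FKG inequality. In the Potts model, $\xi$ is the surface tension and $F$ is what the interface gains per unit length by staying near the wall.

\begin{theorem}\label{main1}
For all $q\ge1$, $w<\sqrt q$ and $a\ge0$ there are $s_c\in(\log w,\infty)$ and $\mu>0$ such that $F=0$ on $(-\infty,s_c]$, $F>0$ on $(s_c,\infty)$ and
\begin{equation}\label{amp}
F(s)\sim\frac{\mu^2}2(s-s_c)^2\qquad\text{as }s\searrow s_c .
\end{equation}
Moreover, there are constants $C(s)\in(0,\infty)$ such that, as $N\to\infty$,
\begin{equation}\label{Zas}
Z_N(s)\sim C(s)\times\begin{cases}N^{-3/2}&\text{if }s<s_c,\\ N^{-1/2}&\text{if }s=s_c,\\ e^{F(s)N}&\text{if }s>s_c.\end{cases}
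\end{equation}
\end{theorem}

The Potts wetting transition thus takes place at a coupling $J_c\in(0,\beta)$.

\subsubsection{Scaling limits of the system.}

For $u\in[0,1]$, let $\Gamma_N^+(u)$ and $\Gamma_N^-(u)$ be the largest and the smallest height of $\Gamma$ in column $\lfloor Nu\rfloor$. Let $\tau_N:=\{t/N:0\le t\le N,\ (t,0)\in\Gamma\}$ be the rescaled contact set. Functions carry the uniform distance and closed sets the Hausdorff distance.

We denote by $b$ a standard Brownian bridge and by $\ell$ its total local time at zero, which has density $re^{-r^2/2}$ on $(0,\infty)$. We put $\Phi(x):=\bE[e^{x\ell}]$. The following is our main result.

\begin{theorem}\label{main2}
There is $\sigma>0$, depending only on $q$ and $w$, such that the following holds as $N\to\infty$.
\begin{enumerate}
\item If $s<s_c$, then under $\bP_{N,s}$ the pair $(\Gamma_N^+,\Gamma_N^-)/(\sigma\sqrt N)$ converges in law to $(\mathfrak e,\mathfrak e)$, where $\mathfrak e$ is the normalized Brownian excursion.
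\item Under $\bP_{N,s_c}$,
\begin{equation}\label{crit}
\Big(\frac{\Gamma_N^+}{\sigma\sqrt N},\frac{\Gamma_N^-}{\sigma\sqrt N},\tau_N\Big)\Longrightarrow\big(|b|,|b|,\{u:b_u=0\}\big).
\end{equation}
\item If $\sqrt N(s_N-s_c)\to\theta\in\mathbb R$, then $Z_N(s_N)/Z_N(s_c)\to\Phi(\mu\theta)$. Under $\bP_{N,s_N}$, the convergence \eqref{crit} holds with the law of $b$ tilted by the density $e^{\mu\theta\ell}/\Phi(\mu\theta)$.
\item If $s>s_c$, there is $C$ such that $\Gamma$ stays below height $C\log N$ with $\bP_{N,s}$-probability tending to one.
\end{enumerate}
For integer $q\ge2$, the same limits hold with the Potts interface in place of $\Gamma$.
\end{theorem}

For random walk models this picture is due to Isozaki and Yoshida \cite{IY} and to Deuschel, Giacomin and Zambotti \cite{DGZ}. See also \cite{CGZ}, \cite{So09} for the critical window, and \cite{So13,So15,DO} for strips. For the Ising model with $a=0$, Abraham \cite{Ab} found the transition and its order by an exact computation, and Pfister and Velenik \cite{PV} described the macroscopic shape of the interface.

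For Potts models, Ott and Velenik \cite{OV}, extending \cite{FIV}, treated a line of modified couplings in the bulk. They proved localization and, in the plane, quadratic bounds on the free energy. There the critical point is the homogeneous model, and they list the wetting problem among their open questions. Ioffe, Ott, Velenik and Wachtel \cite{IOVW} obtained the Brownian excursion for neutral or repulsive walls, which corresponds to $s\le\log w$. To our knowledge, the order of the wetting transition was unknown for $q\ne2$, and the critical scaling limit was unknown for every $q$, including the Ising case.

These works rely on comparison with the homogeneous model, which does not locate $s_c$. We construct the renewal structure in the presence of the wall, for all $s$, and identify the critical point as the unique value of $s$ with $F(s)=0$ at which it is recurrent.

Several of our tools are adapted from earlier work. The coarse graining is that of Campanino, Ioffe and Velenik \cite{CIV}. The random memory lengths follow \cite{CFF,OV}, and the local surgery follows Kesten's pattern theorem \cite{Ke}. A column by column Markov renewal description of bulk clusters appears in \cite{DM}. Section \ref{secMR} uses a threshold expansion in the spirit of \cite{JK} and Lamperti's approach to Bessel limits \cite{La}. Our differential inequality is modeled on \cite{AN}.

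\subsection{Outline of the paper.}

\begin{enumerate}
\item In Section \ref{secMR} we prove Theorems \ref{thU} and \ref{thX}.
\item In Section \ref{secP} we describe the Markov renewal structure of $\Gamma$, identify the critical point and prove Theorems \ref{main1} and \ref{main2}.
\item In Section \ref{secA} we prove the percolation estimates stated in Section \ref{secK}.
\end{enumerate}

\section{Asymptotic behavior of the renewal mass function.}\label{secMR}

\subsection{Notations and two lemmas.}

The letters $c,C$ denote positive constants which may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\begin{lem}\label{Har}
Assume (A1) and (A2). For every $\gep>0$ there are $\eta,c>0$ with the following property. For each $y$ there is $j$ such that $K_z^j(0,y)\wedge K_z^j(y,0)\ge ce^{-\gep y}$ for all $z\in[1-\eta,1]$. Consequently, for these $z$,
\begin{equation}\label{Har2}
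G_z(x,y)\le c^{-2}e^{\gep(x+y)}G_z(0,0).
\end{equation}
The constants depend only on $\gep$, on $k$, on the constants in (A2), and on lower bounds for finitely many entries $K(x,y;1)$.
\end{lem}

\begin{proof}
By the local limit theorem we can fix $l$ so large that the walk with step law $k_1$ moves by $l$ in $l^2$ steps with probability at least $2e^{-\gep l}$. By (A2) there are $x_0$ and $\eta$ such that $K_z^{l^2}(x,x+l)$ and $K_z^{l^2}(x+l,x)$ exceed $e^{-\gep l}$ for $x\ge x_0$ and $z\in[1-\eta,1]$. Any $y$ is joined to $0$, in both directions, by at most $y/l$ such blocks and one step between $0$ and a height below $x_0+l$. Finally $G_z(0,0)\ge K_z^j(0,x)G_z(x,y)K_z^{j'}(y,0)$ for all $j,j'$.
\end{proof}

\begin{lem}\label{Low}
Assume (A1) and (A2). If $f>0$ and $K_1f\le f$, then $\inf f>0$.
\end{lem}

\begin{proof}
Put $f_-(x):=1+e^{-\delta x/2}$ and $f_+(x):=x+2-e^{-\delta x/2}$. By (A2) and the symmetry of $k$,
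\[
K_1f_\pm(x)=f_\pm(x)\mp c\,e^{-\delta x/2}+O\big((x+1)e^{-\delta x}\big),\qquad c=\sum_uk_1(u)\cosh(\delta u/2)-1>0 .
\]
So $K_1f_-\ge f_-$ and $K_1f_+<f_+$ on some half-line $[L,\infty)$. Choose $c'>0$ such that $g:=f-c'f_-$ is nonnegative on $[0,L)$. If $g$ took a negative value, then $g/f_+$ would attain a negative minimum $-M$ at some $x\ge L$, because $f_-/f_+\to0$. This would give
\[
-Mf_+(x)=g(x)\ge K_1g(x)\ge-MK_1f_+(x)>-Mf_+(x),
\]
which is absurd. Hence $f\ge c'$.
\end{proof}

\subsection{Proof of Theorem \ref{thU}.}

We may take $\gep$ as small as we wish. Let $\bbB$ be the Banach space of sequences on $\Z_+$ with norm $\sup_xe^{2\gep x}|\psi(x)|$.

\medskip\noindent\emph{Step 1: a reference kernel.}
Put $\hat k(z,\theta):=\sum_uk_z(u)e^{i\theta u}$ and, for $|z|<1$,
\[
g_z(u):=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{i\theta|u|}\,d\theta}{1-\hat k(z,\theta)} .
\]
By the method of images, the signed kernel $K_z^0(x,y):=k_z(y-x)-k_z(x+y+2)$ on $\Z_+$ satisfies $(I-K^0_z)G_z^0=I$, where
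\[
G_z^0(x,y):=g_z(y-x)-g_z(x+y+2).
\]
By (A1), the only solution of $\hat k(z,\theta)=1$ with $|z|\le1$ and $\theta\in[-\pi,\pi]$ is $(1,0)$. Hence $G_z^0$ is analytic near every point $z\ne1$ of the closed unit disc, as an operator from $\bbB$ to the sequences tending to zero.

Near $z=1$ we change variable. The equation $\hat k(z,i\kappa)=1$ defines an even analytic function
\[
z(\kappa)=1-\sigma^2\kappa^2/2+O(\kappa^4).
\]
For small $\kappa$, Rouch\'e's theorem shows that $\pm i\kappa$ are the only zeros of $1-\hat k(z(\kappa),\cdot)$ with $|\mathrm{Im}\,\theta|\le\gep$, modulo $2\pi$. The points $|z|<1$ close to $1$ are of the form $z(\kappa)$ with $\mathrm{Re}\,\kappa>0$. Moving the contour to $\mathrm{Im}\,\theta=\gep$, we find for them
\[
g_{z(\kappa)}(u)=A(\kappa)e^{-\kappa|u|}+O(e^{-\gep|u|}),\qquad A(\kappa):=\Big(\sum_uk_{z(\kappa)}(u)\,u\sinh\kappa u\Big)^{-1}\sim\frac1{v\kappa},
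\]
where the remainder is analytic in a full neighborhood of $\kappa=0$. We have the identity
\[
e^{-\kappa|x-y|}-e^{-\kappa(x+y+2)}=2e^{-\kappa(x+1)}\sinh\kappa(y+1)-2\,\ind_{y>x}\sinh\kappa(y-x),
\]
and both hyperbolic sines cancel the pole of $A$. Therefore, for $\psi\in\bbB$,
\begin{equation}\label{form}
G^0_{z(\kappa)}\psi(x)=\alpha_\kappa[\psi]\,e^{-\kappa x}+r_\kappa[\psi](x).
\end{equation}
Here $\alpha_\kappa$ is a bounded linear form on $\bbB$, and $r_\kappa$ is a bounded operator from $\bbB$ to the sequences which are $O(e^{-\gep x})$. Both are analytic in a small disc around $\kappa=0$.

\medskip\noindent\emph{Step 2: continuation of $U_z$.}
By (A2), $V_z:=K_z-K_z^0$ satisfies $|V_z(x,y)|\le Ce^{-3\gep(x+y)}$ for $|z|\le e^{\delta}$. Thus $V_zG_z^0$ is a compact operator on $\bbB$. It is analytic in $z$ near each point $z\ne1$ of the closed disc, and analytic in $\kappa$ near $0$.

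If $\psi=V_zG_z^0\psi$, then $f:=G_z^0\psi$ solves $K_zf=f$, and $\psi=V_zf$. For $|z|<1$, (A3) shows that the only bounded solution of $K_zf=f$ is zero. So $I-V_zG_z^0$ is invertible for $|z|<1$, and
\begin{equation}\label{res}
U_z=G_z^0(I-V_zG_z^0)^{-1}\rho_z,
\end{equation}
since both sides are bounded solutions of $(I-K_z)f=\rho_z$. By the analytic Fredholm theorem \cite{St}, the inverse in \eqref{res} is meromorphic in $\kappa$ near $0$. Denote the resulting continuation of $U_{z(\kappa)}$ by $U_{[\kappa]}$. By \eqref{form} there is a smallest integer $p\ge0$ such that
\[
\kappa^pU_{[\kappa]}(x)=\alpha(\kappa)e^{-\kappa x}+r(\kappa,x)=h_0(x)-\kappa h_1(x)+O(\kappa^2e^{\gep x}),
\]
with $\alpha$ and $r$ analytic at $\kappa=0$, the latter with values in the sequences $O(e^{-\gep x})$. Explicitly,
\[
h_0(x)=\alpha(0)+r(0,x),\qquad h_1(x)=\alpha(0)x-\alpha'(0)-\partial_\kappa r(0,x).
\]

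\medskip\noindent\emph{Step 3: the pole is at most simple.}
We expand $(I-K_{z(\kappa)})U_{[\kappa]}=\rho_{z(\kappa)}$ and use $z'(0)=0$. This gives
\begin{equation}\label{h01}
(I-K_1)h_0=\rho_1\ind_{p=0},\qquad (I-K_1)h_1=-\rho_1\ind_{p=1}.
\end{equation}
Letting $\kappa\searrow0$ shows $h_0\ge0$. Also $h_0\not\equiv0$, by minimality of $p$ if $p\ge1$ and by \eqref{h01} if $p=0$. Since $K_1$ has positive entries, $h_0>0$. Lemma \ref{Low} now gives $\alpha(0)>0$.

Suppose $p\ge2$. Then $h_0$ and $h_1$ are both fixed by $K_1$. The ratio $h_1/h_0$ tends to $+\infty$, so it attains its minimum $M$. The function $h_1-Mh_0$ is nonnegative, fixed by $K_1$ and zero somewhere. It therefore vanishes identically, which is absurd. So $p\le1$.

By \eqref{Har2}, $U_1(0)$ and $G_1(0,0)$ are finite or infinite together. Hence $p=1$ if $d=1$, and $p=0$ if $d=3$. When $p=1$, the function $h_0$ is positive and fixed by $K_1$. When $p=0$, we have $h_1\ge0$ because $U_z$ increases with $z$, so $h_1$ is positive and fixed by $K_1$. We set
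\[
h:=\frac{\sigma h_0}{\sqrt{2\pi}}\ \text{ if }d=1,\qquad h:=\frac{h_1}{\sigma\sqrt{2\pi}}\ \text{ if }d=3 .
\]

\medskip\noindent\emph{Step 4: inversion.}
Let $|z|=1$, $z\ne1$, and suppose $K_zf=f$ for some $f\ne0$ tending to zero. Then $|f|/h$ attains its maximum at some $x$, and equality must hold in
\[
|f(x)|\le\sum_{y,n}K(x,y;n)|f(y)|\le\frac{|f(x)|}{h(x)}K_1h(x)=|f(x)| .
\]
Since $K(x,x;1)>0$, this forces $zf(x)=f(x)$, a contradiction. So $I-V_zG_z^0$ is invertible on the unit circle minus $\{1\}$.

It follows that, for small $\eta$, $U_z(x)$ is analytic in $\{|z|\le e^\eta\}\setminus[1,e^\eta]$ and is $O(e^{\gep x})$ on the outer circle. We deform Cauchy's integral onto this circle and the two sides of the slit, which we parametrize by $\kappa=-i\theta$, $|\theta|\le\theta_0$. No residue arises at $\kappa=0$, because $p\le1$ and $z'(0)=0$. We obtain
\begin{equation}\label{cont}
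U(x;n)=\frac{\sigma^2}{2\pi i}\int_{-\theta_0}^{\theta_0}\theta\,U_{[-i\theta]}(x)\,\big(1+O(\theta^2)\big)\,z(i\theta)^{-n-1}d\theta+O(e^{\gep x-\eta n}),
\end{equation}
where the factor $1+O(\theta^2)$ is even and does not depend on $x$.

If $d=1$, then $\theta U_{[-i\theta]}(x)=ih_0(x)\big(e^{i\theta x}+O(|\theta|)\big)$ uniformly in $x$. If $d=3$, only the odd part of $\theta\mapsto U_{[-i\theta]}(x)$ contributes. It equals
\[
i\alpha(0)\sin\theta x-i\theta\alpha'(0)\cos\theta x-i\theta\,\partial_\kappa r(0,x)+O\big(|\theta|^3(x+1)\big)
=i\theta h_1(x)\Big(\frac{\sin\theta x}{\theta x}+O(|\theta|)\Big),
\]
because $h_1(x)\asymp x+1$. Since $z(i\theta)=1+\sigma^2\theta^2/2+O(\theta^4)$, evaluating the Gaussian integrals in \eqref{cont} gives \eqref{LLT}. \qed

\subsection{Proof of Theorem \ref{thX}.}

We have $h(y)/h(x)\le C(1+|y-x|)$, so the steps of $(T,X)$ have an exponential moment, uniformly in the current state.

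The chain $X$ is not positive recurrent. Otherwise the $T$-length of an excursion from $0$ would have finite mean, and $G_z(0,0)\ge c/(1-z)$. But $G_z(0,0)\le CU_z(0)=O((1-z)^{-1/2})$ as $z\nearrow1$. Hence $X$ spends a vanishing fraction of its time in any finite set.

By (A2) and the form of $h$, a step from height $x\to\infty$ satisfies
\[
\bE_x[\Delta T]\to\nu,\qquad \bE_x[(\Delta X)^2]\to v,\qquad 2x\,\bE_x[\Delta X]\to(d-1)v .
\]
The law of large numbers for martingales gives $T_j/j\to\nu$. Moreover, the increment of $X^2$ has conditional mean $dv+o(1)$ and conditional variance $4vx^2+o(x^2)$.

Let $Q_u:=X^2_{\lfloor Nu\rfloor}/(vN)$. Until $Q$ leaves a bounded set, its jumps vanish, its compensator approaches $d\cdot u$, and its bracket approaches $4\int_0^uQ$. By the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, $Q$ converges to the squared Bessel process of dimension $d$. Since $j(Nu)/N\to u/\nu$ locally uniformly, the first claim follows.

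Now let $d=1$, so that $X$ is recurrent. Put $f:=h_1/h_0$, which is $x+O(1)$, and $g:=\rho_1/h_0$. By \eqref{h01}, $f(X_j)-f(X_0)-A_j$ is a martingale, where $A_j:=\sum_{i<j}g(X_i)$. Its conditional variance tends to $v$ at large heights. So, evaluated at $j(Nu)$ and divided by $\sigma\sqrt N$, it converges to a standard Brownian motion.

It follows that $A_{j(Nu)}/(\sigma\sqrt N)$ is tight, with continuous nondecreasing limit points. These increase only when $\cB=0$, because $g$ decays exponentially. By Skorokhod's lemma the limit is $\ell$. Finally, Lemma \ref{Har} shows that the invariant measure $\pi$ of $X$ satisfies
\begin{equation}\label{pi}
\pi(x)\le C_\gep e^{\gep x}\qquad\text{for every }\gep>0 .
\end{equation}
Thus $0<\pi(g)<\infty$, and the ratio ergodic theorem gives $\cN(t)/A_{j(t)}\to\pi(0)/\pi(g)$. \qed

\section{Application to the Potts model.}\label{secP}

\subsection{The kernel of the long cluster.}\label{secK}

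We use freely the standard properties of random-cluster measures: FKG, monotonicity, the domain Markov property and finite energy \cite{Gr}. All constants in estimates are uniform for $s$ in compact sets.

The box of radius $r$ around a vertex or an edge, intersected with the graph, is $\Lambda_r(\cdot)$. Its boundary consists of its vertices having a neighbor outside it, so the wall is not part of the boundary. The free and wired measures are $\phi^0_\Lambda$ and $\phi^1_\Lambda$. The cluster of $\bv$ is $\Gamma_\bv$, and $|\gamma|$ is the number of vertices of $\gamma$. \emph{Gap} $t$ is the set of edges between columns $t-1$ and $t$. We put $m:=\xi-F(s)$.

The next lemma is proved in the appendix. It also holds for $\phi_\infty$, with $m=\xi$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] $\phi^1_{\Lambda_n(\bv)}(\bv\lr\partial\Lambda_n(\bv))\le Ce^{-cn}$ and $\phi_s(|\Gamma_\bv|\ge n)\le Ce^{-cn}$.
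\item[(b)] Let $A$ be a set of edges and $e\notin A$. Then $\phi_s(e\text{ open}\mid A\text{ closed})$ is within $Ce^{-cr}$ of the probability that $e$ is open under the free measure on $\Lambda_r(e)\setminus A$.
\item[(c)] One has $c\le m\le\xi$, and $\phi_s(\bu\lr\bv)\le e^{-mn}$ if $\bu$ and $\bv$ are $n$ columns apart. Consequently, for $\bv$ in column $0$, $n\ge1$ and $j\ge0$,
\begin{equation}\label{reach}
\phi_s\big[|\Gamma_\bv|^j\,;\ \Gamma_\bv\text{ reaches column }n\big]\le C_jn^{j+1}e^{-mn}.
\end{equation}
\end{enumerate}
\end{lem}

Let $I(A\mid A')$ be the probability that all vertices of $A$ are isolated, given that those of $A'$ are. Let $\gamma$ be a finite connected subgraph, and let $V_t$, $V_{[t',t]}$, $V_{<t}$ be its sets of vertices in the indicated columns. The probability that $\gamma$ is a cluster is
\begin{equation}\label{W}
W(\gamma)=q^{1-|\gamma|}\prod_{e\in\gamma}w_e\prod_tI(V_t\mid V_{<t}),
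\end{equation}
as one sees by closing all the edges of $\gamma$.

By FKG, $I_t(r):=I(V_t\mid V_{[t-r,t-1]})$ is nondecreasing in $r\ge0$. It equals $I(V_t\mid V_{<t})$ as soon as $t-r$ reaches the leftmost column of $\gamma$. Given $\gamma$, we attach to its columns independent \emph{marks} $R_t$ with
\[
\bP(R_t\le r)=I_t(r)/I(V_t\mid V_{<t}).
\]
With the convention $I_t(-1)=0$, a marked cluster has probability
\[
W(\gamma,R)=q^{1-|\gamma|}\prod_{e\in\gamma}w_e\prod_t\big(I_t(R_t)-I_t(R_t-1)\big).
\]
The factor of index $t$ in the last product depends only on the columns $t-R_t,\dots,t$. We say that $R_t$ \emph{covers} the gaps $t-R_t+1,\dots,t$.

A gap is a \emph{cut} if it contains exactly one edge of $\gamma$. It is a \emph{renewal} if it is a cut and no mark covers it. Removing the edge $e$ of a renewal leaves two marked clusters, and
\begin{equation}\label{fact}
W(\gamma,R)=W(\gamma',R')\,\frac{w_e}q\,W(\gamma'',R'').
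\end{equation}
Conversely, joining two marked clusters that lie on the two sides of a gap by an edge of this gap creates a renewal.

We split a cluster containing $(0,0)$ and $(N,0)$ at its renewals among the gaps $1,\dots,N$. Up to horizontal translation, this produces pieces of four kinds.
\begin{enumerate}
\item A \emph{middle piece} of length $n$ from $x$ to $y$ occupies exactly the columns $0,\dots,n-1$. It contains $(0,x)$ and $(n-1,y)$, and has no renewal among the gaps $1,\dots,n-1$. Its weight is $\widetilde W:=e^{\xi n}(w_e/q)W(\gamma,R)$, where $e$ joins $(n-1,y)$ to $(n,y)$.
\item An \emph{initial piece} is defined in the same way with $x=0$, except that it may extend to the left of column $0$.
\item A \emph{final piece} of length $n\ge0$ from $x$ has leftmost column $0$. It contains $(0,x)$ and $(n,0)$, and has no renewal among the gaps $1,\dots,n$. Its weight is $\widetilde W:=e^{\xi n}W(\gamma,R)$.
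\item A \emph{single piece} is defined as a final piece with $x=0$, except that it may extend to the left of column $0$.
\end{enumerate}
Let $K(x,y;n)$, $\lambda(y;n)$, $\rho(x;n)$ and $Z_n^0$ be the total weights of these four families. By \eqref{fact},
\begin{equation}\label{dec}
Z_N=Z_N^0+\sum_{x,n}\lambda(x;n)\,U(x;N-n).
\end{equation}
The same construction for $\phi_\infty$, with heights in $\Z$, gives a translation invariant kernel $k(y-x;n)$. The following estimates are the core of our approach, and are proved in the appendix.

\begin{theorem}\label{ker}
The kernel $k$ is a probability and satisfies the conditions on $k$ in Assumption \ref{as}. There are $\delta,C>0$ such that, for each kind of piece and each starting height,
\begin{equation}\label{tail}
\sum_\gamma\widetilde W(\gamma)\,e^{-Fn(\gamma)+\delta|\gamma|}\le C,
\end{equation}
where $n(\gamma)$ is the length. This also holds for $\phi_\infty$, with $F=0$. Moreover,
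\begin{equation}\label{comp}
\sum_{y\ge0,\,n\ge1}|K(x,y;n)-k(y-x;n)|\,e^{-Fn+\delta(|y-x|+n)}\le Ce^{-\delta x}.
\end{equation}
\end{theorem}

Vertical segments show that $K(x,y;1)$, $\lambda(0;1)$ and $\rho(0;0)$ are positive. So whenever $F(s)\le\delta/2$, conditions (A1) and (A2) hold, $\lambda$ and $\rho$ are boundary weights, and $Z_N^0$ decays exponentially.

For $n\ge1$, \eqref{fact} shows that $G(x,y;n)$ is at most $Ce^{\xi n}\phi_s((0,x)\lr(n-1,y))$. Hence \eqref{reach} gives
\begin{equation}\label{poly}
\sum_yG(x,y;n)\le Cn^2e^{Fn}.
\end{equation}
So (A3) holds if $F(s)=0$. In that case Theorem \ref{thU} and \eqref{dec} yield
\begin{equation}\label{Zd}
Z_N\sim\langle\lambda,h\rangle N^{-d/2},\qquad\langle\lambda,h\rangle:=\sum_{x,n}\lambda(x;n)h(x).
\end{equation}
It remains to find how $d\in\{1,3\}$ depends on $s$.

\subsection{Identifying the critical point.}

\subsubsection{The localized phase.}

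Assume $F=F(s)>0$, and put $z_*:=e^{-F}$. By \eqref{comp}, the row sums of $K_{z_*}$ are at most $z_*+o(1)$ at large heights. By \eqref{tail} there are then $L$ and $\delta'>0$ such that, for every $x\ge L$, the sum of $\widetilde W(\gamma)z_*^{n(\gamma)}e^{\delta'|\gamma|}$ over middle pieces from $x$ is at most $1-\delta'$.

We merge the pieces lying between successive renewals of height less than $L$. This turns \eqref{dec} into a Markov renewal representation on the finite set $\{0,\dots,L-1\}$, with a kernel $\widetilde K$. Summing a geometric series, we see that all merged weights, multiplied by $z_*^n$, have an exponential moment in the number of vertices.

The series $\sum_NZ_Nz^N$ has radius of convergence $z_*$, while $\widetilde K_z$ is analytic beyond $z_*$. Therefore the positive matrix $\widetilde K_{z_*}$ has Perron eigenvalue $1$. Since $\widetilde K(x,y;1)>0$, the Markov renewal theorem for a finite state space \cite[VII.4]{As} shows that the tilted renewal mass functions have positive finite limits. Hence $z_*^NZ_N\to C(s)\in(0,\infty)$.

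Since these mass functions are bounded, the $\bP_{N,s}$-probability that some merged piece has more than $r$ vertices is at most $CNe^{-\delta'r}$. Each merged piece has a vertex below height $L$. This proves the last case of \eqref{Zas} and part 4 of Theorem \ref{main2}, for every $s$ with $F(s)>0$.

\subsubsection{Differentiating in $s$.}

For an edge $e$ of the strip and a subgraph $\gamma$, we put
\[
\psi_s(e,\gamma):=\begin{cases}1-\phi_s(e\text{ open})&\text{if }e\in\gamma,\\ \phi_s(e\text{ open}\mid\text{the vertices of $\gamma$ are isolated})-\phi_s(e\text{ open})&\text{otherwise.}\end{cases}
\]
For a small $c_0>0$, we define
\[
S_s(\gamma):=\sum_{e\in\text{strip}}\psi_s(e,\gamma),\qquad Y(\gamma):=\sum_{(t,y)\in\gamma}e^{-c_0y}.
\]
By Lemma \ref{basic}(b), modifying $\gamma$ outside $\Lambda_r(e)$ changes $\psi_s(e,\gamma)$ by at most $Ce^{-cr}$. In particular $|\psi_s(e,\gamma)|\le Ce^{-c\,\mathrm{dist}(e,\gamma)}$. The same lemma shows that $\psi_s$ is within $Ce^{-cr}$ of one of finitely many continuous functions of $s$. So it is continuous in $s$, uniformly in $(e,\gamma)$. We deduce that, uniformly in $\gamma$,
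\begin{equation}\label{SY}
|S_s(\gamma)|\le CY(\gamma),\qquad|S_s(\gamma)-S_{s'}(\gamma)|\le o(1)\,Y(\gamma)\quad\text{as }s\to s'.
\end{equation}

In a finite box, direct differentiation gives
\begin{equation}\label{dW}
\partial_s\log W(\gamma)=S_s(\gamma).
\end{equation}
The bounds on $\psi_s$ hold uniformly in the box, so the integrated form of \eqref{dW} passes to the limit. Let $E:=\{0\lr(N,0)\}$. Summing over clusters with the help of Lemma \ref{basic}(a), we get
\[
\partial_s\log Z_N=\bE_{N,s}[S_s]=\frac1{\phi_s(E)}\sum_{e\in\text{strip}}\mathrm{Cov}(\ind_{e\text{ open}},\ind_E).
\]
The law of the other edges given that $e$ is open dominates their law given that $e$ is closed. So each covariance is at least $\phi_s(e\text{ closed})\,\phi_s(e\text{ is open and pivotal for }E)$.

Let $\cN$ be the number of renewals at height $0$ among the gaps $1,\dots,N$. Their edges are pivotal and lie in the strip. Hence
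\begin{equation}\label{Russo}
c\,\bE_{N,s}[\cN]\le\partial_s\log Z_N\le C\,\bE_{N,s}[Y].
\end{equation}
The right hand side is at most $CN$, by Lemma \ref{basic}(a) and the bound $\phi_s(E)\ge e^{-CN}$. Thus $F$ is nondecreasing and locally Lipschitz.

Since $\phi_s(E)\ge(1+qe^{-s})^{-N}$, we have $F(s)>0$ for large $s$. For $s=\log w$, the measure $\phi_s$ is dominated by $\phi_\infty$, so $Z_N\le e^{\xi N}\phi_\infty(0\lr(N,0)\text{ in }\bbH)$. On the latter event, all renewals among the gaps $1,\dots,N$ have nonnegative height. The Green function of the walk with step law $k_1$, killed on leaving $\Z_+$, is at most $C(y+1)$ at $y$ \cite[\S19]{Sp}. The bulk version of \eqref{dec} and \eqref{tail} then give
\begin{equation}\label{neutral}
\sum_NZ_N(\log w)<\infty.
\end{equation}
So $s_c:=\sup\{s:F(s)=0\}$ is finite, and $F=0$ exactly on $(-\infty,s_c]$.

\subsubsection{A differential inequality.}

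We now take $s$ so close to $s_c$ that $F(s)\le\delta/2$, and we take $c_0\le\delta/8$. A middle piece from $x$ to $y$ satisfies $Y\le|\gamma|$ and $Y\le|\gamma|e^{c_0|\gamma|-c_0(x+y)/2}$. So \eqref{tail} gives, for small $\zeta>0$,
\begin{equation}\label{KY}
\sum_{\gamma\text{ from $x$ to $y$, of length }n}\widetilde W(\gamma)\big(e^{\zeta Y(\gamma)}-1\big)\le C\zeta e^{-c(x+y+n)}.
\end{equation}

Put $\chi(s,z):=\sum_NZ_N(s)z^N$. Let $z\in[1-\eta,e^{-F(s)})$, with $\eta$ given by Lemma \ref{Har} for a small $\gep$. By \eqref{dec} and \eqref{Har2}, $\chi\asymp G_z(0,0)\ge1$. Splitting at a renewal of height $0$ gives
\[
\sum_Nz^NZ_N\bE_{N,s}[\cN]=(\lambda_zG_z)(0)\,(G_z\rho_z)(0)\ge c\,G_z(0,0)^2 .
\]
On the other hand, $Y$ is a sum over pieces. By \eqref{KY} and \eqref{Har2}, the middle pieces contribute at most $CG_z(0,0)^2$ to $\sum_Nz^NZ_N\bE_{N,s}[Y]$. The other pieces contribute at most $CG_z(0,0)$. So \eqref{Russo} gives $\partial_s\chi\asymp\chi^2$. After integration,
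\begin{equation}\label{ric}
\frac1{\chi(s_1,z)}-\frac1{\chi(s_2,z)}\asymp s_2-s_1
\end{equation}
for $s_1<s_2$ close to $s_c$ and $1-\eta\le z<e^{-F(s_2)}$.

Take $s_2=s_c$ and let $z\nearrow1$. We get $\sum_NZ_N(s_1)<\infty$, and by monotonicity this holds for every $s_1<s_c$. By \eqref{Zd}, $d=3$ for all $s<s_c$.

Take $s_2>s_c$ and let $z\nearrow e^{-F(s_2)}$. Then $\chi(s_2,z)\to\infty$, by our analysis of the localized phase. Hence
\begin{equation}\label{ric2}
\chi\big(s_1,e^{-F(s_2)}\big)\asymp(s_2-s_1)^{-1}.
\end{equation}
Choosing $s_1=s_c$ and letting $s_2\searrow s_c$, we find $\sum_NZ_N(s_c)=\infty$. So $d=1$ at $s_c$, and \eqref{Zas} is proved. By \eqref{neutral}, $s_c>\log w$. Finally $\chi(s_c,z)\asymp(1-z)^{-1/2}$, so \eqref{ric2} gives
\begin{equation}\label{quad}
F(s)\asymp(s-s_c)^2\qquad\text{as }s\searrow s_c.
\end{equation}

\subsection{Proof of Theorem \ref{main2}.}

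\subsubsection{Parts 1 and 2.}

Let $s\le s_c$. Let $\widehat\bP$ be the law of the following infinite sequence of pieces $\gamma_0,\gamma_1,\dots$. The initial piece, ending at $y$, has probability $\widetilde Wh(y)/\langle\lambda,h\rangle$. Each later piece, from the current height $x$ to $y$, has probability $\widetilde Wh(y)/h(x)$. The positions and heights $(T_j,X_j)$ of the renewals form the process of Theorem \ref{thX}. By \eqref{tail}, the first $N$ pieces have at most $C\log N$ vertices each, with probability tending to one.

Fix $u\in(0,1)$ and put $j=j(Nu)$. On the event $T_j\le N$, the law of $(\gamma_0,\dots,\gamma_j)$ under $\bP_{N,s}$ has density
\[
\frac{\langle\lambda,h\rangle\,U(X_j;N-T_j)}{h(X_j)\,Z_N}
\]
with respect to $\widehat\bP$. By \eqref{LLT} and \eqref{Zd}, on $\{X_j\le M\sqrt N,\ T_j\le Nu+\sqrt N\}$ this density is uniformly equal to
\[
(1-u)^{-d/2}\exp\Big(-\frac{X_j^2}{2\sigma^2N(1-u)}\Big)+o(1).
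\]
Now $(1-u)^{-d/2}\exp(-\cB_u^2/(2(1-u)))$ has mean one. It is the density, on $[0,u]$, of the Bessel bridge from $0$ to $0$ with respect to the Bessel process. Letting $N$ and then $M$ tend to infinity, we see that no mass is lost.

Therefore events concerning $\gamma_0,\dots,\gamma_j$ which are unlikely under $\widehat\bP$ remain unlikely under $\bP_{N,s}$. Moreover $(\Gamma^+_N,\Gamma_N^-)/(\sigma\sqrt N)$ converges on $[0,u]$ to two copies of the same Bessel bridge of dimension $d$. If $d=1$, $\cN(N\cdot)/\sqrt N$ converges jointly to a positive multiple of its local time.

The law of the unmarked cluster is invariant under $t\mapsto N-t$. Taking $u=2/3$ therefore gives tightness on $[0,1]$, and letting $u\nearrow1$ identifies the limit. The Bessel bridges of dimensions $3$ and $1$ are $\mathfrak e$ and $|b|$.

At $s_c$, any joint limit point of $\tau_N$ is contained in the zero set of $b$, by the uniform convergence of $\Gamma_N^-$. It contains the support of the local time, since renewals at height $0$ are contacts. This support is the whole zero set, which proves \eqref{crit}. The argument shows that the pivotal edges at height $0$ alone already converge to the zero set.

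\subsubsection{Part 3.}

Write $\bE_N=\bE_{N,s_c}$ and $S=S_{s_c}$. We first show that, for small $\zeta\ge0$ and all $N\ge1$,
\begin{equation}\label{UI}
Z_N(s_c)\,\bE_N[e^{\zeta Y}]\le C(N^{-1/2}+\zeta)\,e^{C\zeta^2N}.
\end{equation}
Multiplying each weight by $e^{\zeta Y}$ keeps the weights of initial, final and single pieces exponentially small. By \eqref{KY}, it adds to $K$ a kernel bounded by $C\zeta e^{-c(x+y+n)}$. We expand in powers of this kernel.

Let $\mathsf a(n)\asymp(n+1)^{-1/2}$ be the coefficients of $(1-z)^{-1/2}$. Theorem \ref{thU}, applied to the boundary weight $e^{-c(y+n)}$, gives
\[
\sum_{x,y,n'}e^{-cx}G(x,y;n-n')e^{-c(y+n')}\le C\mathsf a(n).
\]
So the left hand side of \eqref{UI} is at most $C\sum_{j\ge0}(C\zeta)^j\mathsf a^{*(j+1)}(N)$. We have
\[
\mathsf a^{*(2i+2)}(N)=\binom{N+i}i,\qquad\mathsf a^{*(2i+1)}(N)=\mathsf a(N)\prod_{l=1}^i\frac{N+l-1/2}{l-1/2}\le2^i\mathsf a(N)\binom{N+i}i .
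\]
Since $\sum_i\binom{N+i}ix^i=(1-x)^{-N-1}$, the bound \eqref{UI} follows. In particular, all exponential moments of $Y/\sqrt N$ stay bounded.

We next show that, for some $\mu>0$ and jointly with \eqref{crit},
\begin{equation}\label{Sloc}
S(\Gamma)/\sqrt N\Longrightarrow\mu\ell.
\end{equation}
Suppose a cut splits $\gamma$ into $\gamma'$ and $\gamma''$. The strip has boundedly many edges in each column, so the locality of $\psi_s$ gives
\begin{equation}\label{add}
|S(\gamma)-S(\gamma')-S(\gamma'')|\le C.
\end{equation}

Under $\widehat\bP$, the portions of the cluster between successive renewals at height $0$ are i.i.d. The value of $Y$ on one portion has finite mean, by \eqref{pi} and \eqref{KY}. By \eqref{SY}, \eqref{add} and the subadditive ergodic theorem, the value of $S$ on the first $i$ portions, divided by $i$, converges almost surely to a finite constant. The same is true of $Y$. The contribution of the next, incomplete, portion is bounded by $C(1+Y)$ evaluated on that portion, and is thus $o(i)$.

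Let $\Gamma^u$ be the concatenation of $\gamma_0,\dots,\gamma_{j(Nu)}$. By the above, $S(\Gamma^u)/\sqrt N$ and $Y(\Gamma^u)/\sqrt N$ converge, jointly with the path, to constant multiples of the local time up to time $u$. This holds under $\widehat\bP$, hence also under $\bP_{N,s_c}$.

By \eqref{add}, $|S(\Gamma)-S(\Gamma^u)|\le C+CY(\Gamma\setminus\Gamma^u)$. By reflection symmetry, $Y(\Gamma\setminus\Gamma^u)/\sqrt N$ is asymptotically dominated in law by a multiple of the local time up to time $1-u$. This vanishes as $u\nearrow1$, which proves \eqref{Sloc} for some real $\mu$. By uniform integrability, \eqref{Russo} and Fatou's lemma,
\[
\mu\,\bE[\ell]=\lim_N\frac{\bE_N[S]}{\sqrt N}\ge c\liminf_N\frac{\bE_N[\cN]}{\sqrt N}>0 .
\]

Finally, \eqref{dW} and \eqref{SY} give, uniformly in $\gamma$,
\begin{equation}\label{LR}
\log\frac{W_s(\gamma)}{W_{s_c}(\gamma)}=(s-s_c)S(\gamma)+o(|s-s_c|)\,Y(\gamma),
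\end{equation}
where the subscript indicates the parameter. For $s=s_N$, the ratio $W_{s_N}(\Gamma)/W_{s_c}(\Gamma)$ thus converges under $\bP_{N,s_c}$ to $e^{\mu\theta\ell}$, jointly with \eqref{crit}. It is uniformly integrable by \eqref{UI}, and its mean is $Z_N(s_N)/Z_N(s_c)$. This proves part 3.

Part 4 was proved above. The Potts interface lies in $\Gamma$, meets every column from $0$ to $N$, and contains the pivotal edges. So it has the same limits. \qed

\subsection{End of the proof of Theorem \ref{main1}.}

Only \eqref{amp} remains. By \eqref{quad}, it suffices to let $\gep\searrow0$ along a sequence such that $F(s_c+\gep)/\gep^2\to f\in(0,\infty)$, and to show that $f=\mu^2/2$. Put $z:=e^{-F(s_c+\gep)}$. By \eqref{ric2},
\begin{equation}\label{fin1}
\gep\chi(s_c+\theta\gep,z)\asymp(1-\theta)^{-1}\qquad\text{uniformly for }\theta\in(0,1).
\end{equation}
We claim that, for fixed $\theta\in(0,1)$,
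\begin{equation}\label{fin2}
\gep\chi(s_c+\theta\gep,z)\to C(s_c)\int_0^\infty u^{-1/2}\,\Phi(\mu\theta\sqrt u)\,e^{-fu}\,du .
\end{equation}
The terms with $\gep^2N\in[u_0,u_1]$ form a Riemann sum for this integral, by \eqref{Zas} and part 3 of Theorem \ref{main2}. The terms with $\gep^2N<u_0$ contribute $O(\sqrt{u_0})$, by \eqref{LR} and \eqref{UI}.

For the remaining terms, choose $\theta'\in(\theta,1)$ and put $r:=\theta/\theta'$. By \eqref{LR},
\[
W_{s_c+\theta\gep}\le W_{s_c+\theta'\gep}^{\,r}\,\big(W_{s_c}e^{o(\gep)Y}\big)^{1-r}.
\]
By H\"older's inequality and \eqref{UI}, these terms contribute at most
\[
\big(\gep\chi(s_c+\theta'\gep,z)\big)^r\Big(C\gep\sum_{N>u_1/\gep^2}(N^{-1/2}+\gep)\,e^{o(\gep^2)N}z^N\Big)^{1-r}.
\]
The first factor is bounded by \eqref{fin1}, and the second is small when $u_1$ is large. This proves \eqref{fin2}.

Since $\log\Phi(x)\sim x^2/2$ as $x\to\infty$, the integral in \eqref{fin2} is finite and continuous in $\theta$ for $0\le\mu\theta<\sqrt{2f}$, and infinite for $\mu\theta>\sqrt{2f}$. By \eqref{fin1}, it is finite for $\theta<1$ and diverges as $\theta\nearrow1$. Hence $\mu=\sqrt{2f}$. \qed

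\section{Appendix.}\label{secA}

This section proves Lemma \ref{basic} and Theorem \ref{ker}. We write $\phi$ for $\phi_s$. The arguments also apply to $\phi_\infty$.

\subsection{Proof of Lemma \ref{basic}.}

We start from the following theorem of Duminil-Copin, Raoufi and Tassion \cite{DRT}. For the homogeneous subcritical model with $q\ge1$,
\begin{equation}\label{DRT}
\phi^1_{\Lambda_n}(0\lr\partial\Lambda_n)\le e^{-cn}.
\end{equation}

(a) We first show that, uniformly in $\bv$,
\begin{equation}\label{ann}
\phi^1_{\Lambda_{3L}(\bv)}\big(\Lambda_L(\bv)\lr\partial\Lambda_{2L}(\bv)\big)\to0\qquad\text{as }L\to\infty.
\end{equation}
Put $l:=\lfloor\sqrt L\rfloor$. A crossing with a vertex above height $l$ contains an arm in a box of radius $l-a-1$ that avoids the strip. By \eqref{DRT}, this has probability at most $CL^2e^{-cl}$.

Any other crossing traverses horizontally, at heights at most $l$, one of two fixed families of $cL/l$ disjoint rectangles $[t-2l,t+2l]\times[0,2l]$. Consider one rectangle, with wired boundary conditions, and a large constant $r$. By \eqref{DRT} and a union bound, with probability at least $1/2$ no vertex $(t,j)$ with $a+r\le j\le l$ is connected to distance $j-a-1$. By finite energy, the vertices $(t,j)$ with $j<a+r$ are all isolated with probability at least $c$. Both events are decreasing, and together they block the crossing.

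So each rectangle is blocked with probability at least $c/2$, whatever happens outside it. This proves \eqref{ann}.

Now fix $L$ large, and call a point $\bu\in L\Z^2\cap\bbH$ bad if $\Lambda_L(\bu)\lr\partial\Lambda_{2L}(\bu)$. Any $j$ points at mutual distances larger than $6L$ are all bad with probability at most $\gep^j$, where $\gep$ is as small as we wish. For large $n$, each event in (a) produces a connected set of at least $cn/L^2$ bad points near $\bv$. Peierls' bound concludes.

(b) Let $E$ be an increasing event depending on the edges within a set $D\subset\Lambda$. Given the cluster of $\partial\Lambda$, the remaining edges have free boundary conditions. Hence
\begin{equation}\label{expl}
\phi^1_\Lambda(E)\le\phi_\Lambda^0(E)+\phi_\Lambda^1(E,\ D\lr\partial\Lambda).
\end{equation}
We apply this in $\Lambda_r(e)\setminus A$ to the event that $e$ is open. The conditional measure in (b) lies between the free and wired measures on this graph. Deleting edges only decreases the probability in (a), so (b) follows.

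(c) By (a), $m\ge c$. Let $\bu=(0,x)$ and $\bv=(n,y)$. Reflection in the column of $\bv$, translation and FKG give, for every $j$,
\[
c(x)\,\phi(\bu\lr\bv)^{2j}\le\phi\big(0\lr(2jn,0)\big)\le e^{-2jnm},
\]
where $c(x)>0$ is the cost of two vertical segments down to the wall. Letting $j\to\infty$ gives $\phi(\bu\lr\bv)\le e^{-mn}$.

Take $y=x\to\infty$. By (b), the measure seen from height $x$ converges to $\phi_\infty$. So $\phi_\infty(0\lr(n,0))\le e^{-mn}$, that is, $m\le\xi$. Finally, for $M$ large, clusters with more than $Mn$ vertices contribute at most $Ce^{-(\xi+1)n}$ to \eqref{reach}. For the others we use a union bound over column $n$. \qed

\medskip
We record one more consequence of \eqref{expl}. Let $D^r$ be the $r$-neighborhood of a finite set $D$, and let $E$ be as above. A path from $D$ to $\partial D^r$ contains an arm in a box of radius $r/3$ which is contained in $D^r$ and disjoint from $D$. So the last term of \eqref{expl}, with $\Lambda=D^r$, is at most $C|D^r|e^{-cr}\phi^1_{D^r}(E)$. Whenever $C|D^r|e^{-cr}\le1/2$, we obtain
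\begin{equation}\label{mix}
\phi(E\mid\text{the edges outside }D^r)\le2\phi(E).
\end{equation}

\subsection{Clusters without renewals.}

\begin{prop}\label{gap}
Let $\bv$ be in column $0$. The probability that the marked cluster $\Gamma_\bv$ reaches column $n$ and has no renewal among the gaps $1,\dots,n$ is at most $Ce^{-(m+c)n}$.
\end{prop}

\begin{proof}
We may assume that $n$ is large. Call an event \emph{negligible} if its intersection with $\{\Gamma_\bv\text{ reaches column }n\}$ satisfies a bound of the required form. By Lemma \ref{basic}(a), $\{|\Gamma_\bv|>M_0n\}$ is negligible for a large $M_0$. In what follows we only count the gaps $1,\dots,n$.

\medskip\noindent\emph{Step 1: many gaps are narrow.}
For a large $L$, put $r:=\lfloor\sqrt L\rfloor$ and $L':=L+r+1$. Let $B(\bu):=\bu+[-L,L]\times[-ML,ML]$, intersected with the graph, and let $B^+(\bu)$ be its $r$-neighborhood. We fix $M$ so large that Lemma \ref{basic}(a) bounds the probability of an exit through the top or bottom by $Ce^{-\xi L}$. By Lemma \ref{basic}(c),
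\[
\phi(\bu\lr\partial B(\bu))\le CLe^{-mL}.
\]

We construct a skeleton. Fix an ordering of the vertices, and start from $\bv_0=\bv$. Given $\bv_0,\dots,\bv_{i-1}$, put $A_i:=\bigcup_{j<i}B^+(\bv_j)$. Let $\bv_i$ be the first vertex outside $A_i$ which is adjacent to $A_i$ and for which the event
\[
E_i:=\{\bv_i\lr\partial B(\bv_i)\text{ in }B(\bv_i)\setminus A_i\}
\]
occurs. We stop when there is no such vertex. The parent of $\bv_i$ is the first $\bv_j$ such that $\bv_i$ is adjacent to $B^+(\bv_j)$. This defines a tree whose steps are at most $L'$ horizontally and $ML'$ vertically.

The set $\{\bv_0,\dots,\bv_j\}$ determines its own order. Indeed, a later element adjacent to $A_i$ was already eligible at step $i$, so $\bv_i$ is the first remaining element adjacent to $A_i$. This set is connected in a graph of degree at most $CL$, so there are at most $(CL)^j$ possibilities for it.

The support of $E_i$ is at distance more than $r$ from the supports of the earlier events. By \eqref{mix}, the construction lasts at least $j$ steps with probability at most $(CL^2e^{-mL})^j$. For $L$ large, it is therefore negligible that it lasts more than $1.01\,n/L'$ steps. Assume that it does not, and that $\Gamma_\bv$ reaches column $n$.

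By the stopping rule, each vertex of $\Gamma_\bv$ lies within $2L'$ horizontally and $2ML'$ vertically of a skeleton vertex. So the tree contains a path $\bu_0=\bv,\dots,\bu_l$, the trunk, whose abscissas $t_i$ satisfy $t_l\ge n-2L'$. Put $\Delta:=n/(100L')+2$. There are at most $\Delta$ skeleton vertices off the trunk, and
\begin{equation}\label{def}
\sum_{i<l}\big(L'-(t_{i+1}-t_i)\big)\le\Delta L',
\end{equation}
where all terms are nonnegative.

Call $\bu_i$ slow if $t_j-t_i\le4L'$ for some $j\ge i+8$. Such an interval $[i,j)$ contributes at least $(j-i)L'/2$ to \eqref{def}. Choosing disjoint such intervals greedily from the left, we cover all slow indices. So there are at most $2\Delta$ slow vertices.

At most $3\Delta(4L'+1)\le n/2$ columns lie within $2L'$ of a slow vertex or of a vertex off the trunk. For any other column, the skeleton vertices within $2L'$ of it are trunk vertices whose indices differ by at most $7$. So the heights of $\Gamma_\bv$ in this column differ by at most $L_1:=11ML'$.

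Call a gap \emph{narrow} if the heights of the edges of $\Gamma_\bv$ in it differ by at most $L_1$. We have shown that it is negligible to have fewer than $n/2$ narrow gaps.

\medskip\noindent\emph{Step 2: many gaps are cuts.}
Put $j:=\lfloor\gep n\rfloor$, with $\gep>0$ small. Let $\mathcal A$ be the set of clusters of $\bv$ which reach column $n$, have at least $n/2$ narrow gaps, and have fewer than $j$ cuts. For $\gamma\in\mathcal A$, choose a set $P$ of $j$ narrow gaps which are not cuts. There are at least $\binom{\lceil n/3\rceil}j\ge(3\gep)^{-j}$ choices.

For each $t\in P$, let $y_-$ and $y_+$ be the extreme heights of the edges of $\gamma$ in gap $t$. We add the two vertical segments from $y_-$ to $y_+$ in columns $t-1$ and $t$. We then delete all edges of gap $t$ except the lowest one.

The resulting graph $\gamma^P$ is connected and contains all the vertices of $\gamma$. Its cuts are those of $\gamma$ together with $P$, so it has at most $2j$ of them. By \eqref{W} and finite energy, $W(\gamma)\le C_1^jW(\gamma^P)$.

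Given $\gamma^P$, there are at most $4^j$ possibilities for $P$. Given also $P$, there are at most $C_2^j$ possibilities for $\gamma$, since the modifications took place in $j$ known rectangles of bounded size. The constants $C_1,C_2$ do not depend on $\gep$. By \eqref{reach},
\[
\sum_{\gamma\in\mathcal A}W(\gamma)\le(12\gep C_1C_2)^j\,Cne^{-mn}.
\]
We fix $\gep$ so small that this is negligible.

\medskip\noindent\emph{Step 3: some cut is a renewal.}
Condition on a cluster with at most $M_0n$ vertices and at least $j$ cuts. The quantity $I_t(r)$ is a product of at most $4|V_t|$ conditional probabilities that an edge is closed, each bounded below. So Lemma \ref{basic}(b) gives
\[
\bP(R_t\le r)\ge\exp\big(-C|V_t|e^{-cr}\big)\qquad\text{for all }r\ge0.
\]
Call a mark long if it exceeds a constant $L_2$. By independence,
\[
\bE\exp\Big(\frac c2\sum_tR_t\ind_{R_t>L_2}\Big)\le\exp\big(CM_0n\,e^{-cL_2/2}\big).
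\]
So, for $L_2$ large, the long marks cover at most $j/4$ gaps, except with probability $e^{-c'n}$.

By Markov's inequality, at most $j/2$ gaps $t$ have more than $2L_2M_0n/j$ vertices in the columns $t,\dots,t+L_2-1$. After revealing the long marks, we can thus choose at least $j/(4L_2)$ cuts with three properties. They are not covered by long marks, they satisfy this bound on the number of vertices, and they are at mutual distance at least $L_2$.

Such a cut $t$ is a renewal as soon as the marks in the columns $t,\dots,t+L_2-1$ all vanish. None of these marks is long. So these events are conditionally independent, and their probabilities are bounded below. The conditional probability that there is no renewal is therefore at most $Ce^{-cn}$, and \eqref{reach} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{ker}.}

A piece of length $n$ is a possible value of the marked cluster of its starting point. It reaches column $n-1$ and has no renewal among the gaps $1,\dots,n-1$. Summing over its final height costs at most a factor $|\gamma|$. By Proposition \ref{gap}, Lemma \ref{basic}(a) and H\"older's inequality, for small $\delta$ the pieces of length $n$ contribute at most
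\[
Ce^{(\xi-F)n}e^{-(m+c/2)n}=Ce^{-cn/2}
\]
to \eqref{tail}. This proves \eqref{tail}, for $\phi_s$ and for $\phi_\infty$.

The kernel $k$ is symmetric, because the construction commutes with vertical reflection. Vertical segments give $k(u;1)>0$. If the total mass of $k$ were less than $1$, the bulk versions of \eqref{dec} and \eqref{tail} would make $e^{\xi N}\phi_\infty(0\lr(N,0))$ exponentially small. This contradicts the definition of $\xi$. If the mass exceeded $1$, then $\sum_j(\sum_uk_z(u))^j$ would be infinite for some $z<1$. This contradicts the bulk version of \eqref{poly}. So $k$ is a probability.

It remains to prove \eqref{comp}, with a smaller $\delta$ and for large $x$. By \eqref{tail}, the pieces with more than $x/4$ vertices contribute $O(e^{-cx})$ under either measure.

The other pieces are at distance at least $x/2$ from the strip. By Lemma \ref{basic}(b), the values of $I_t(r)$ under $\phi_s$ and $\phi_\infty$ have ratio $1+O(|\gamma|e^{-cx})$, and so do the values of $W(\gamma)$. There are at most $|\gamma|$ marks, each taking at most $|\gamma|$ values. Writing $W_\infty$ for the bulk probabilities, we get
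\[
\sum_R|W(\gamma,R)-W_\infty(\gamma,R)|\le C|\gamma|^3e^{-cx}\,W_\infty(\gamma).
\]
We sum over $\gamma$, $y$ and $n\le x/4$, using \eqref{reach} for $\phi_\infty$. These pieces contribute at most $Cx^Ce^{\delta x/2-cx}$ to \eqref{comp}, which is enough when $\delta$ is small. \qed

\end{document}
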